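\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title{Rigidity and uniqueness of entire solutions of the two-component phase separation system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive entire solutions of $\Delta u=uv^2$, $\Delta v=vu^2$, the inner limit problem for two strongly repelling Bose-Einstein condensates. In every dimension, we prove that a solution with polynomial growth is determined by the set $\{u>v\}$ and the value of $u+v$ at one point. If the interface $\{u=v\}$ is a cone, no growth condition is needed and the solution is unique up to scaling. This gives the uniqueness of the equivariant solutions of Berestycki, Terracini, Wang and Wei, which those authors posed as an open problem. We also show that these solutions describe the Gross-Pitaevskii system near a conical singularity of the interface.
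\end{abstract}

\noindent{\bf AMSC}: 35B08, 35B25, 35B53, 35J47

\section{Introduction}
\subsection{The problem}
A mixture of two repelling condensates is modelled by positive solutions of
\begin{equation}\label{GP}
\Delta u=f_1(u)+guv^2,\qquad \Delta v=f_2(v)+gvu^2\qquad\text{in }\Omega\subset\R^N,
\end{equation}
where $N\ge2$, $f_i\in C^1[0,\infty)$, $f_i(0)=0$ and $g\gg1$. As $g\to+\infty$, bounded families converge along subsequences to the positive and negative parts of a solution $w$ of a scalar equation \cite{NTTV,DWZ}. Near the nodal set of $w$, their rescalings converge to solutions of the inner limit problem
\begin{equation}\label{S}
\Delta u=uv^2,\qquad \Delta v=vu^2,\qquad u,v>0\qquad\text{in }\R^N,
\end{equation}
see \cite{BLWZ,SZ}. This problem is invariant under rigid motions and under the scaling
\begin{equation}\label{scal}
(u,v)\mapsto\big(\lambda u(\lambda\,\cdot),\lambda v(\lambda\,\cdot)\big),\qquad\lambda>0.
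\end{equation}
We call $\Gamma=\{u=v\}$ the \emph{interface} of the solution.

\subsection{Known results}
If a solution of (\ref{S}) has polynomial growth, then its \emph{growth rate}
\[
d=\lim_{R\to\infty}\frac{\log\max_{B_R}(u+v)}{\log R}
\]
exists and is a positive integer. Its blow-down limits are the positive and negative parts of homogeneous harmonic polynomials of degree $d$ \cite{BTWW,ST}.

The case $d=1$ is well understood. The one-dimensional profile is nondegenerate \cite{BLWZ} and unique up to the invariances \cite{BTWW}. Wang \cite{W1,W2} proved that every solution with linear growth is one-dimensional; see \cite{F,FS} for related symmetry theorems. This profile is the building block for solutions of (\ref{GP}) with a smooth interface. Such solutions were constructed by Casteras and Sourdis \cite{CS} in the radial setting and by Kowalczyk, Pistoia and Vaira \cite{KPV} in planar domains; see also \cite{So}.

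Singular points of the interface lead to $d\ge2$. For each $d$, Berestycki, Terracini, Wang and Wei \cite[Thm.~1.3]{BTWW} found a planar solution such that $u-v$ has the sign of $\mathrm{Re}(x_1+ix_2)^d$, and such that reflection in each nodal line exchanges $u$ and $v$. Soave and Zilio constructed equivariant solutions in higher dimensions \cite{SZm} and solutions with exponential growth \cite{SZe}.

\subsection{The uniqueness problem}
Open Problem 3 in \cite{BTWW} asks for a proof that these planar solutions are unique and, as a harder question, for a classification of all solutions with growth rate $d$. The matter also arises in \cite{CS}, where it is expected that an equivariant entire solution governs (\ref{GP}) near the singular part of the interface. The blow-up theorem of \cite{SZ} produces some entire solution there, but does not identify it. We know of no earlier uniqueness theorem with $d\ge2$.

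There are two obstacles. First, the usual comparison principle orders the pairs $(u,-v)$, and translations provide an ordered family only for monotone solutions. Second, $u+v$ satisfies no boundary condition on $\Gamma$. Hence the problem does not split into problems on the nodal domains, as it does for saddle solutions of the Allen-Cahn equation \cite{DFP,C}.

\subsection{Main results}
Our main theorem assumes neither symmetry, monotonicity nor minimality.

\begin{thm}\label{thm1}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be solutions of (\ref{S}) with polynomial growth such that $\{u>v\}=\{\tilde u>\tilde v\}$. Then they have the same growth rate $d$. Either they coincide or, after possibly interchanging the two pairs,
\[
\tilde u+\tilde v>u+v\ \text{ in }\R^N,\qquad |\tilde u-\tilde v|>|u-v|\ \text{ in }\R^N\setminus\Gamma .
\]
In the latter case their difference is not $O(|x|^\kappa)$ for any $\kappa<d$.

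In particular, a solution with polynomial growth is determined by the set $\{u>v\}$ and the value of $u+v$ at one point.
\end{thm}

This is a nonlinear counterpart of the fact that a harmonic polynomial is determined up to a factor by its nodal set (see \cite{M,LM}). The growth condition cannot be dropped. Indeed, the solution of \cite{SZe} modelled on $e^{x_1}\sin x_2$ and its mirror image in $x_1$ are distinct, have the same set $\{u>v\}$, and agree at the origin.

\begin{cor}\label{cor1}
Let $(u,v)$ be a solution of (\ref{S}) with polynomial growth and let $T$ be an isometry of $\R^N$. If $T$ maps $\{u>v\}$ onto itself, then $(u\circ T,v\circ T)=(u,v)$. If $T$ maps $\{u>v\}$ onto $\{u<v\}$, then $(u\circ T,v\circ T)=(v,u)$.
\end{cor}

For conical interfaces we need no growth condition.

\begin{thm}\label{thm2}
Let $\Phi\ne0$ be a homogeneous harmonic polynomial of degree $d\ge1$ in $\R^N$.
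\begin{itemize}
\item[(i)] Up to the scaling (\ref{scal}), problem (\ref{S}) has at most one solution with $(u-v)\Phi\ge0$. If there is one, exactly one of its rescalings, denoted by $(U_\Phi,V_\Phi)$, satisfies
\[
R^{-d}(U_\Phi,V_\Phi)(R\,\cdot)\to(\Phi^+,\Phi^-)\quad\text{locally uniformly as }R\to\infty.
\]
\item[(ii)] Let $(\varphi,\psi)$ solve the linearization of (\ref{S}) about $(U_\Phi,V_\Phi)$. Suppose that $\varphi=\psi$ on $\{\Phi=0\}$ and $|\varphi|+|\psi|=O(|x|^\kappa)$ with $\kappa<d+1$. Then $(\varphi,\psi)$ is a multiple of $(U_\Phi+x\cdot\nabla U_\Phi,\,V_\Phi+x\cdot\nabla V_\Phi)$. It vanishes if $\kappa<d$.
\item[(iii)] The solution exists if every zero of $\Phi$ is fixed by some $T\in O(N)$ with $\Phi\circ T=-\Phi$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor2}
A solution of (\ref{S}) in $\R^2$ whose interface is a nonempty cone is, up to a rigid motion and a scaling, one of the solutions of \cite[Thm.~1.3]{BTWW}. There is exactly one such solution for each $d\geq 1$, up to these invariances.
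\end{cor}

This answers the first question of Open Problem 3, using only the sign of $u-v$ among the properties listed in \cite{BTWW}. Our last theorem confirms the expectation of \cite{CS} when the interface is conical.

\begin{thm}\label{thm3}
Let $(u_g,v_g)$ be uniformly bounded positive solutions of (\ref{GP}) in a ball centered at the origin, with $u_g-v_g\to w$ uniformly as $g\to+\infty$. Suppose that $w=\Phi+o(|x|^d)$ as $x\to0$, with $\Phi$ as in Theorem \ref{thm2}, and that $(u_g-v_g)\Phi\ge0$. Then $(U_\Phi,V_\Phi)$ exists and
\[
g^{\frac{d}{2d+2}}\,(u_g,v_g)\big(g^{-\frac1{2d+2}}\,\cdot\big)\to(U_\Phi,V_\Phi)\quad\text{in }C^2_{loc}(\R^N).
\]
\end{thm}

The sign hypothesis holds for suitable equivariant minimizers, as shown in Section \ref{secapp}.

The second question of Open Problem 3 is only partly answered here. Theorem \ref{thm1} provides a complete invariant, but we do not determine which sets occur as interfaces. Nor do we claim that a solution is determined by its blow-down limit alone.

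\subsection{Method of proof}
We use the unknowns
\[
p=u-v,\qquad s=u+v,\qquad \sigma=uv=\tfrac14(s^2-p^2),
\]
for which (\ref{S}) becomes
\begin{equation}\label{ps}
\Delta p=-\sigma p,\qquad \Delta s=\sigma s .
\end{equation}
The equation for $p$ was already exploited in \cite{BTWW}. Our starting point is that the energy is convex in $(p^2,s^2)$, in the spirit of Brezis and Oswald \cite{BO}. This convexity can be used when $p$ and $\tilde p$ have the same sign.

The resulting energy inequality does not directly control $\tilde p-p$ near the interface. We recover that control from the thinness of the set where $|p|\ll s$. The outcome is a Caccioppoli inequality for the positive and the negative part of the difference separately, with a constant that is uniform over all scales.

Next we blow down the difference. Linearizing the stress tensor shows that the limits are harmonic across the interface; stationarity plays a similar role in \cite{W2}. A three-ball argument in the style of Simon \cite{Si} then shows that the difference has one sign outside a set of density zero. The Caccioppoli inequality removes this set.

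\subsection{Outline of the paper}
Section \ref{secpre} contains preliminary facts and the thinness estimate. Section \ref{seclin} studies the linear system solved by the difference, and ends with the proof of Theorem \ref{thm1}. Conical interfaces are treated in Section \ref{seccone}, and examples in Section \ref{secapp}.

\subsection{Notation}
We write $t^\pm=\max(\pm t,0)$ and $B_R=B_R(0)$. Integrals without a domain are over $\R^N$. Quantities associated with $(\tilde u,\tilde v)$ carry a tilde. The letters $C,c$ denote positive constants that may change from line to line.

\section{Preliminary results}\label{secpre}
Solutions of (\ref{S}) are real analytic. We will use the Keller-Osserman estimate in the following form: if $v\ge0$ and $\Delta v\ge gv^3-\mu v$ in $B_{2\rho}$, with $0\le\mu\rho^2\le1$, then
\begin{equation}\label{KO}
v\le Cg^{-1/2}\rho^{-1}\quad\text{in }B_\rho .
\end{equation}
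It shows that $p\not\equiv0$, so $\Gamma$ has measure zero. By the strong maximum principle, $p$ changes sign near each of its zeros. Hence $\Gamma$ is the boundary of $\{p>0\}$.

Set
\[
H(r)=\frac1{|\partial B_r|}\int_{\partial B_r}(u^2+v^2),\qquad
\mathcal N(r)=\frac{r\int_{B_r}(|\nabla u|^2+|\nabla v|^2+u^2v^2)}{\int_{\partial B_r}(u^2+v^2)} .
\]
We quote the following from \cite[Prop.~5.2, Thm.~1.4]{BTWW} and \cite[Thm.~1.4, Prop.~1.5]{ST}.

\begin{prop}\label{known}
For a positive solution of the equations in (\ref{S}) in a ball centered at the origin, $\mathcal N$ is nondecreasing. For an entire solution with polynomial growth, $\mathcal N(+\infty)$ is a positive integer and equals the growth rate $d$. In that case every sequence $R_n\to\infty$ has a subsequence along which
\[
\frac{(u,v)(R_n\cdot)}{H(R_n)^{1/2}}\to(\Psi^+,\Psi^-)\ \text{ in }C_{loc}\cap H^1_{loc},\qquad
\frac{R_n\,\sigma(R_n\cdot)}{H(R_n)^{1/2}}\to0\ \text{ in }L^2_{loc},
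\]
where $\Psi\neq0$ is a homogeneous harmonic polynomial of degree $d$.
\end{prop}

A direct computation gives $0\le rH'/H\le4\mathcal N$. Thus, if $\mathcal N\le d$, then
\begin{equation}\label{doub}
H(R)\le(R/r)^{4d}H(r)\qquad\text{for } r\le R.
\end{equation}

\begin{lem}\label{poly}
Let $\Psi\ne0$ be a homogeneous harmonic polynomial of degree $d\ge1$ and let $h$ be a harmonic polynomial. Then $h$ is a multiple of $\Psi$ in each of the following cases:
\begin{itemize}
\item[(a)] $\deg h\le d$ and $h=0$ on $\{\Psi=0\}$;
\item[(b)] $h$ is homogeneous and $h\Psi\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
In case (a), each homogeneous part of $h$ vanishes on the cone $\{\Psi=0\}$. Let $\omega\subset\partial B_1$ be a nodal domain of $\Psi$. Its first Dirichlet eigenvalue is $d(d+N-2)$, and it is simple. So on $\omega$, and therefore everywhere, the parts of degree less than $d$ vanish and the part of degree $d$ is a multiple of $\Psi$.

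In case (b), if $h\ne0$ then $\int_{\partial B_1}h\Psi>0$, so $\deg h=d$. Since $\Psi$ changes sign near each of its zeros, $h$ vanishes on $\{\Psi=0\}$ and (a) applies.
\end{proof}

The next lemma expresses the thinness of the set where the two components are nearly equal.

\begin{lem}\label{thin}
Let $(u,v)$ solve (\ref{S}) with growth rate $d$. There is $C=C(N,d)$ such that every compactly supported Lipschitz function $\zeta$ satisfies
\[
\int\sigma\zeta^2\le\frac12\int|\nabla\zeta|^2+C\int\sigma\,\frac{p^2}{s^2}\,\zeta^2 .
\]
\end{lem}
\begin{proof}
Let $\mathcal K$ be the set of solutions of (\ref{S}) with growth rate at most $d$, $s(0)=1$ and $|p(0)|\le\frac12$. We first show that $\mathcal K$ is bounded on compact sets.

Given an element of $\mathcal K$, choose $\rho$ with $\rho^2H(\rho)=1$ and apply (\ref{scal}) with $\lambda=\rho$. The rescaled solution has $H(1)=1$. By (\ref{doub}) and subharmonicity, it is bounded on each ball by a constant depending only on $N$, $d$ and the radius. Each component solves a linear equation with bounded potential. By Harnack's inequality, the rescaled value of $s$ at the origin therefore lies between two positive constants. This value is $\rho$, which proves the claim.

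Thus $\mathcal K$ is precompact in $C^2_{loc}$. Its limit points are solutions of (\ref{S}), because $u(0),v(0)\ge\frac14$. Two consequences hold uniformly on $\mathcal K$. First, $c\le\sigma\le C$ in $B_1$. Second, for each $\varepsilon>0$ there is $\tau\in(0,\frac12)$ such that
\[
|E\cap B_1|\le\varepsilon,\qquad\text{where } E=\{|p|\le\tau s\}.
\]
Otherwise some limit point would have an interface of positive measure.

By the H\"older and Sobolev inequalities there is $\theta=\theta(N)>0$ such that
\[
\int_{E\cap B_1}\zeta^2\le C\varepsilon^\theta\int_{B_1}\big(|\nabla\zeta|^2+\zeta^2\big).
\]
For small $\varepsilon$, the part of the last term that lives on $E$ can be absorbed. We obtain, with $B=B_1$,
\begin{equation}\label{loc}
\int_{E\cap B}\sigma\zeta^2\le C\varepsilon^\theta\Big(\int_{B}|\nabla\zeta|^2+\int_{B\setminus E}\sigma\zeta^2\Big).
\end{equation}

The set $E$ and the inequality (\ref{loc}) are covariant under translations and under (\ref{scal}). Hence (\ref{loc}) holds for the given solution on each ball $B=B_{1/s(x)}(x)$ with $x\in E$. By Besicovitch's theorem, we can cover $E\cap\mathrm{supp}\,\zeta$ by such balls with overlap bounded in terms of $N$. Summing and fixing $\varepsilon$ small gives
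\[
\int_E\sigma\zeta^2\le\frac12\int|\nabla\zeta|^2+\frac12\int_{\R^N\setminus E}\sigma\zeta^2 .
\]
Since $1\le\tau^{-2}p^2/s^2$ outside $E$, the lemma follows.
\end{proof}

\section{Linear analysis}\label{seclin}
Throughout this section, $(u,v)$ and $(\tilde u,\tilde v)$ are solutions of (\ref{S}) with polynomial growth and $\{p>0\}=\{\tilde p>0\}$. They share the interface $\Gamma$. By Lemma \ref{poly}(b), their blow-down limits along a common sequence coincide. In particular they have the same growth rate $d$. Put
\[
P=\tfrac12(p+\tilde p),\qquad S=\tfrac12(s+\tilde s),\qquad\bar\sigma=\tfrac12(\sigma+\tilde\sigma).
\]
We treat two cases at once.
\begin{itemize}
\item[(D)] $(a,b)=(\tilde p-p,\ \tilde s-s)$.
\item[(J)] $(\tilde u,\tilde v)=(u,v)$ and $(a,b)=(\varphi-\psi,\ \varphi+\psi)$, where $(\varphi,\psi)$ solves the linearization of (\ref{S}) and $\varphi=\psi$ on $\Gamma$.
\end{itemize}
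In both cases $a=0$ on $\Gamma$, and
\begin{equation}\label{lin}
-\Delta a=\bar\sigma a+\delta P,\qquad\Delta b=\bar\sigma b+\delta S,\qquad\text{where }\ \delta=\tfrac12(Sb-Pa).
\end{equation}
In case (D) we have $\delta=\tilde\sigma-\sigma$. The function $\hat a=a\sgn P$ is locally Lipschitz, and in case (D) it equals $|\tilde p|-|p|$. Replacing $(a,b)$ by $(-a,-b)$ preserves the setting; in case (D) it amounts to interchanging the two solutions.

\subsection{A Caccioppoli inequality for each sign}
\begin{prop}\label{cacc}
Let $(\alpha,\beta)$ be either $(\hat a^+,b^+)$ or $(\hat a^-,b^-)$. There is $C=C(N,d)$ such that, for all $\eta\in C_c^\infty(\R^N)$,
\begin{equation}\label{C1}
\int\eta^2\Big(|\nabla\alpha|^2+|\nabla\beta|^2+(S\beta-|P|\alpha)^2\Big)\le C\int|\nabla\eta|^2(\alpha^2+\beta^2).
\end{equation}
Consequently,
\begin{equation}\label{C2}
\int\eta^2\big(|\nabla a|^2+|\nabla b|^2+\delta^2\big)\le C\int|\nabla\eta|^2(a^2+b^2).
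\end{equation}
\end{prop}
\begin{proof}
Adding the two instances of (\ref{C1}) gives (\ref{C2}). For (\ref{C1}) it suffices to treat the positive parts. In both cases (D) and (J) we then have
\begin{equation}\label{Ss}
S\le\tilde s\quad\text{on }\{\beta>0\}.
\end{equation}

Define
\[
Q(\zeta)=\int\big(|\nabla\zeta|^2-\sigma\zeta^2\big),\qquad\tilde Q(\zeta)=\int\big(|\nabla\zeta|^2-\tilde\sigma\zeta^2\big).
\]
If $\zeta$ is Lipschitz with compact support disjoint from $\Gamma$, then (\ref{ps}) gives $Q(\zeta)=\int p^2|\nabla(\zeta/p)|^2\ge0$. Approximating $|\zeta|$ by $(|\zeta|-\varepsilon)^+$, we see that $Q(\zeta)\ge0$ for every compactly supported Lipschitz $\zeta$ that vanishes on $\Gamma$. The same holds for $\tilde Q$, because the interface is the same.

Outside $\Gamma$ we have $-\Delta\hat a=\bar\sigma\hat a+\delta|P|$. We test this equation with $\eta^2\alpha$, which vanishes on $\Gamma$, and the equation for $b$ with $\eta^2\beta$. This yields
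\begin{align*}
\tfrac12Q(\eta\alpha)+\tfrac12\tilde Q(\eta\alpha)&=\int|\nabla\eta|^2\alpha^2+\int\eta^2\delta|P|\alpha,\\
\int\big(|\nabla(\eta\beta)|^2+\bar\sigma\eta^2\beta^2\big)&=\int|\nabla\eta|^2\beta^2-\int\eta^2\delta S\beta .
\end{align*}
Let $X=Sb$ and $Y=|P|\hat a$. Then $2\delta=X-Y$, $X^+=S\beta$ and $Y^+=|P|\alpha$. Moreover $(X-Y)(X^+-Y^+)\ge(X^+-Y^+)^2$. Adding the two identities and dropping $Q(\eta\alpha)\ge0$, we find
\begin{equation}\label{E}
\begin{split}
\tfrac12\tilde Q(\eta\alpha)+\int\Big(|\nabla(\eta\beta)|^2+\bar\sigma\eta^2\beta^2&+\tfrac12\eta^2(S\beta-|P|\alpha)^2\Big)\\
&\le\int|\nabla\eta|^2(\alpha^2+\beta^2).
\end{split}
\end{equation}
Every term on the left is nonnegative.

It remains to bound $\nabla(\eta\alpha)$. Lemma \ref{thin}, applied to $(\tilde u,\tilde v)$, gives
\[
\frac12\int|\nabla(\eta\alpha)|^2\le\tilde Q(\eta\alpha)+C\int\eta^2\tilde\sigma\,\frac{\tilde p^2}{\tilde s^2}\,\alpha^2 .
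\]
Since $p$ and $\tilde p$ have the same sign, $|\tilde p|\le2|P|$. By (\ref{Ss}), $|P|\alpha\le\big|S\beta-|P|\alpha\big|+\tilde s\beta$. Using also $\tilde\sigma\le\tilde s^2/4$ and $\tilde\sigma\le2\bar\sigma$, we obtain
\[
\tilde\sigma\,\frac{\tilde p^2}{\tilde s^2}\,\alpha^2\le2(S\beta-|P|\alpha)^2+16\,\bar\sigma\beta^2 .
\]
Both terms are controlled by (\ref{E}). This proves (\ref{C1}).
\end{proof}

\begin{cor}\label{liou}
Let $(\alpha,\beta)$ be as in Proposition \ref{cacc}. Suppose that $\int_{B_R}(\alpha^2+\beta^2)$ grows at most polynomially and that $|B_R\cap\{\alpha+\beta>0\}|=o(R^N)$ as $R\to\infty$. Then $\alpha\equiv\beta\equiv0$.
\end{cor}
\begin{proof}
The H\"older and Sobolev inequalities on $B_R$, followed by (\ref{C1}), give
\[
\int_{B_R}(\alpha^2+\beta^2)\le o(1)\int_{B_{2R}}(\alpha^2+\beta^2)\quad\text{as }R\to\infty .
\]
By iteration, this integral either vanishes for all $R$ or grows faster than any power.
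\end{proof}

\subsection{Blow-down of the difference}
Let
\[
D(R)=\Big(\frac1{2|B_R|}\int_{B_R}(a^2+b^2)\Big)^{1/2}.
\]

\begin{lem}\label{bd}
Let $R_n\to\infty$, $A_n>0$ and $\rho>0$ be such that $D(\rho R_n)\le CA_n$. Then, along a subsequence,
\[
a_n:=\frac{a(R_n\cdot)}{A_n}\to h,\qquad b_n:=\frac{b(R_n\cdot)}{A_n}\to h\sgn\Psi\qquad\text{in }L^2_{loc}(B_\rho).
\]
Here $\Psi$ is a positive multiple of the common blow-down limit along $R_n$, and $h$ is harmonic in $B_\rho$ and vanishes on $\{\Psi=0\}$.
\end{lem}
\begin{proof}
Put $L_n=H(R_n)^{1/2}+\tilde H(R_n)^{1/2}$. By Proposition \ref{known}, along a subsequence,
\[
P_n:=\frac{P(R_n\cdot)}{L_n}\to\Psi,\qquad S_n:=\frac{S(R_n\cdot)}{L_n}\to|\Psi|\qquad\text{in }C_{loc}\cap H^1_{loc},
\]
and $\bar\sigma_n:=R_n\bar\sigma(R_n\cdot)/L_n\to0$ in $L^2_{loc}$.

By (\ref{C2}), $a_n$ and $b_n$ are bounded in $H^1_{loc}(B_\rho)$, and $\delta_n:=R_n\delta(R_n\cdot)/A_n$ is bounded in $L^2_{loc}(B_\rho)$. Let $h$ and $k$ be limits of $a_n$ and $b_n$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. Since
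\[
S_nb_n-P_na_n=\frac{2\delta_n}{R_nL_n}\to0,
\]
we have $k=h\sgn\Psi$. Hence $\nabla k=\sgn\Psi\,\nabla h$ almost everywhere.

By (\ref{ps}), the stress tensor
\[
\nabla p\otimes\nabla p+\nabla s\otimes\nabla s-\tfrac12\big(|\nabla p|^2+|\nabla s|^2+2\sigma^2\big)\mathrm{Id}
\]
is divergence free. Write
\[
\mathcal B(F,G)=\nabla F\otimes\nabla G+\nabla G\otimes\nabla F-(\nabla F\cdot\nabla G)\,\mathrm{Id},
\]
so that $\dv\mathcal B(F,G)=\Delta F\,\nabla G+\Delta G\,\nabla F$. In case (D) we subtract the stress tensors of the two solutions, and in case (J) we linearize. After rescaling, both operations give
\[
\dv\big(\mathcal B(P_n,a_n)+\mathcal B(S_n,b_n)-2\bar\sigma_n\delta_n\mathrm{Id}\big)=0 .
\]
Each term is a product of a strongly and a weakly convergent sequence in $L^2_{loc}$, so we may pass to the limit. As $\mathcal B(|\Psi|,k)=\mathcal B(\Psi,h)$ almost everywhere, we obtain
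\[
0=\dv\mathcal B(\Psi,h)=\Delta h\,\nabla\Psi
\]
in the sense of distributions.

Thus $h$ is harmonic outside the critical set of $\Psi$. That set is algebraic of dimension at most $N-2$, so it has zero capacity and is removable for $h\in H^1_{loc}$. Finally, $h$ is smooth and $h\sgn\Psi\in H^1_{loc}$. Therefore $h$ vanishes on the regular part of $\{\Psi=0\}$, which is dense in $\{\Psi=0\}$.
\end{proof}

\begin{prop}\label{sign}
Suppose that $(a,b)\not\equiv(0,0)$ and that $D(R)=O(R^{\kappa_0})$ for some $\kappa_0<d+1$. Then, after possibly changing the sign of $(a,b)$,
\[
b>0\ \text{ in }\R^N,\qquad\hat a>0\ \text{ in }\R^N\setminus\Gamma,\qquad\frac1{|B_R|}\int_{B_R}b=R^{d+o(1)}\ \text{ as }R\to\infty.
\]
\end{prop}
\begin{proof}
Fix $\kappa$ with $\max(d,\kappa_0)<\kappa<d+1$. We claim that, for all large $R$,
\begin{equation}\label{three}
D(2R)>2^\kappa D(R)\quad\Longrightarrow\quad D(4R)>2^\kappa D(2R).
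\end{equation}
Suppose that this fails along $R_n\to\infty$, and apply Lemma \ref{bd} with $A_n=D(2R_n)$ and $\rho=4$. Let $m(r)$ be the mean of $h^2$ over $B_r$. Then
\[
m(1)\le4^{-\kappa},\qquad m(2)=1,\qquad m(4)\le4^\kappa .
\]
Since $h$ is harmonic, $m(r)=\sum_{j\ge0}c_jr^{2j}$ with $c_j\ge0$. As $\kappa$ is not an integer,
\[
2\ge4^\kappa m(1)+4^{-\kappa}m(4)=\sum_jc_j4^j\big(4^{\kappa-j}+4^{j-\kappa}\big)>2m(2)=2,
\]
a contradiction. This proves (\ref{three}).

If $D(2R)>2^\kappa D(R)$ held for one large $R$, then (\ref{three}) would give $D(2^jR)\ge2^{\kappa j}D(R)$ for all $j$, contrary to $\kappa>\kappa_0$. Hence $D(2R)\le2^\kappa D(R)$ for all large $R$.

Now take any $R_n\to\infty$ and apply Lemma \ref{bd} with $A_n=D(R_n)$ and every $\rho$. The limit $h$ is harmonic in $\R^N$, with $m(1)=1$ and $m(2^j)\le4^{\kappa j}$. So $h$ is a nonzero polynomial of degree at most $d$ that vanishes on $\{\Psi=0\}$. By Lemma \ref{poly}(a), $h=\gamma\Psi$ with $\gamma\ne0$. Thus, along a subsequence,
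\begin{equation}\label{lim}
\frac{\hat a(R_n\cdot)}{D(R_n)}\to\gamma|\Psi|,\qquad\frac{b(R_n\cdot)}{D(R_n)}\to\gamma|\Psi|\qquad\text{in }L^2_{loc}(\R^N).
\end{equation}

The sequence $R_n$ was arbitrary. Therefore $D(2R)/D(R)\to2^d$, so that $D(R)=R^{d+o(1)}$. Moreover, for large $R$ the mean of $b$ over $B_R$ is comparable to $D(R)$ in absolute value. By continuity it has a fixed sign for large $R$, which we may take to be positive. Then $\gamma>0$ in (\ref{lim}) for every sequence, and so
\[
\big|B_R\cap\{\hat a^-+b^->0\}\big|=o(R^N).
\]
Corollary \ref{liou} gives $\hat a\ge0$ and $b\ge0$.

Finally, (\ref{lin}) can be written as
\[
-\Delta b+\big(\bar\sigma+\tfrac12S^2\big)b=\tfrac12S|P|\hat a,\qquad
-\Delta\hat a+\big(\tfrac12P^2-\bar\sigma\big)\hat a=\tfrac12S|P|b,
\]
where the second equation holds outside $\Gamma$. The strong maximum principle gives $b>0$, and then $\hat a>0$ outside $\Gamma$.
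\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}
\begin{proof}[Proof of Theorem \ref{thm1}]
We have already seen that the growth rates agree. In case (D), $D(R)=O(R^{d+1/2})$. If the two solutions are distinct, Proposition \ref{sign} gives all the assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $(\tilde u,\tilde v)$ be $(u\circ T,v\circ T)$ in the first case and $(v\circ T,u\circ T)$ in the second. Then $\{\tilde p>0\}=\{p>0\}$ and $b=s\circ T-s$. The balls $T(B_R)$ and $B_R$ differ only within a shell of bounded width. Hence the mean of $b$ over $B_R$ is $O(R^{d-1/2})$. By Proposition \ref{sign}, $(a,b)\equiv(0,0)$.
\end{proof}

\section{Conical interfaces}\label{seccone}
Let $\Phi$ be as in Theorem \ref{thm2}. For a pair with $p\Phi\ge0$, set
\[
I(r)=\frac{\int_{\partial B_r}p\,\Phi}{\int_{\partial B_r}\Phi^2}\ \ge0 .
\]
By Green's formula and the homogeneity of $\Phi$,
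\begin{equation}\label{Ip}
I'(r)=\frac{\int_{B_r}\Phi\,\Delta p}{\int_{\partial B_r}\Phi^2}.
\end{equation}

\subsection{An a-priori estimate}
The following lemma applies to both (\ref{S}) and (\ref{GP}).

\begin{lem}\label{apr}
There are $\mu_0,C>0$, depending only on $N$ and $\Phi$, with the following property. Let $u,v>0$ satisfy
\[
\Delta u=(gv^2+k_1)u,\qquad\Delta v=(gu^2+k_2)v,\qquad(u-v)\Phi\ge0\qquad\text{in }B_{4r},
\]
where $|k_i|\le\mu$, $\mu r^2\le\mu_0$ and $gr^{2d+2}\ge1$. Put $K(r)=1+\max_{[r,3r]}I$. Then
\[
\sup_{B_{2r}}s\le Cr^dK(r),\qquad r|I'(r)|\le C\Big(\mu r^2+(gr^{2d+2})^{-1/8}\Big)K(r).
\]
\end{lem}
\begin{proof}
Passing to $r^{-d}(u,v)(r\,\cdot)$, we may assume that $r=1$. Write $K=K(1)$.

Fix $c_0>0$ so small that, for each $x\in B_3$ with $\Phi(x)\ne0$, the ball of center $x$ and radius $2c_0|\Phi(x)|$ lies in $B_4\setminus\{\Phi=0\}$. If $\Phi(x)>0$, then $u\ge v$ in this ball, so $\Delta v\ge gv^3-\mu v$ there. If $\Phi(x)<0$, the same holds for $u$. By (\ref{KO}),
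\begin{equation}\label{min}
\min(u,v)\le\frac{Cg^{-1/2}}{|\Phi(x)|}\quad\text{in }B_{c_0|\Phi(x)|}(x).
\end{equation}
Since $s=|p|+2\min(u,v)$, it follows that $\int_{B_3\setminus B_1}s|\Phi|\le CK$.

A small negative power of $|\Phi|$ is locally integrable. So H\"older's inequality gives $\|s\|_{L^q(B_3\setminus B_1)}\le CK$ for some $q>0$. We have
\begin{equation}\label{subs}
\Delta s\ge g\sigma s-\mu s\ge-\mu s .
\end{equation}
The local maximum principle \cite[Thm.~9.20]{GT} then gives $s\le CK$ on $\partial B_2$. For small $\mu_0$, the maximum principle extends this bound to $B_2$.

For the second estimate we use (\ref{Ip}) and $\Delta p=-g\sigma p+k_1u-k_2v$. The last two terms contribute $O(\mu K)$. It remains to bound $\int_{B_1}g\sigma|p\Phi|$.

Let $0<\tau\le1$. Testing (\ref{subs}) with a cutoff function gives $\int_{B_1}g\sigma s\le CK$. Hence the set $\{|\Phi|\le\tau\}$ contributes at most $C\tau K$.

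Cover $B_1\cap\{|\Phi|>\tau\}$ by at most $C\tau^{-N}$ balls of radius $c_0\tau/2$ centered in this set. Consider one of them, on which, say, $\Phi>0$. There
\[
0\le g\sigma p\le gu^2v\le\Delta v+\mu v .
\]
By (\ref{min}), $v\le Cg^{-1/2}\tau^{-1}$ on the doubled ball. Testing the equation for $v$ with a cutoff function, we see that the ball contributes at most $C\tau^{N-3}g^{-1/2}$. Altogether,
\[
\int_{B_1}g\sigma|p\Phi|\le C\big(\tau K+\tau^{-3}g^{-1/2}\big).
\]
The choice $\tau=g^{-1/8}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor2}}
\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Let $(u,v)$ solve (\ref{S}) with $p\Phi\ge0$. Both $p$ and $\Phi$ change sign near each of their zeros, so $\{p>0\}=\{\Phi>0\}$. By (\ref{ps}) and (\ref{Ip}), $I$ is nonincreasing. Lemma \ref{apr}, with $g=1$ and $\mu=0$, therefore gives
\begin{equation}\label{gr}
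s\le C(1+|x|)^d,\qquad0\le I(R)-I(\infty)\le CR^{-(d+1)/4}\quad\text{for }R\ge1 .
\end{equation}
In particular the solution has polynomial growth.

Let $(\tilde u,\tilde v)$ be another such solution. The scaling (\ref{scal}) preserves the set $\{\Phi>0\}$ and multiplies $s(0)$ by $\lambda$. After scaling we may thus assume that $\tilde s(0)=s(0)$. By Theorem \ref{thm1} the two solutions coincide.

By Lemma \ref{poly}(b), every blow-down limit of $(u,v)$ is a positive multiple of $\Phi$. So the growth rate is $d$, and $I(R)$ is asymptotic to a constant multiple of $R^{-d}H(R)^{1/2}=R^{o(1)}$. In view of (\ref{gr}), this forces $I(\infty)>0$. Hence
\[
R^{-d}(u,v)(R\,\cdot)\to I(\infty)(\Phi^+,\Phi^-).
\]
The scaling multiplies $I(\infty)$ by $\lambda^{d+1}$, so exactly one rescaling has $I(\infty)=1$.

(ii) We are in case (J). By Proposition \ref{sign}, a nonzero solution with $D(R)=O(R^\kappa)$, $\kappa<d+1$, has $b(0)\ne0$. So such solutions form a space of dimension at most one. The generator of the scaling belongs to this space. Indeed, its two components agree on the cone $\{\Phi=0\}$, and it has $D(R)=O(R^d)$ by (\ref{gr}) and the Caccioppoli inequality for subharmonic functions. It is nonzero at the origin, so it spans the space. The last assertion follows from the growth statement in Proposition \ref{sign}.

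(iii) We adapt the constructions of \cite{BTWW,SZm}. The compact group $\{T\in O(N):\Phi\circ T=\pm\Phi\}$ acts on pairs by composition, followed by an exchange of the components when the sign is negative. We minimize
\[
\int_{B_1}\big(|\nabla u|^2+|\nabla v|^2+gu^2v^2\big)
\]
among invariant pairs with boundary values $(\Phi^+,\Phi^-)$. There is a nonnegative minimizer. By symmetric criticality it solves (\ref{GP}) with $f_1=f_2=0$. By the hypothesis on $\Phi$, it satisfies $u=v$ on $\{\Phi=0\}$.

Replacing $p$ by $|p|\sgn\Phi$, with $s$ unchanged, preserves the energy, the invariance and the boundary values. So we may assume that $p\Phi\ge0$.

The energy is at most $\int_{B_1}|\nabla\Phi|^2=d\int_{\partial B_1}\Phi^2$. Hence the frequency $\mathcal N$ of $\sqrt g\,(u,v)$ is at most $d$ on $(0,1)$, and (\ref{doub}) holds. For large $g$, choose $\rho_g$ with $g\rho_g^2H(\rho_g)=1$. By (\ref{doub}), $\rho_g\to0$, and the pairs $\sqrt g\,\rho_g(u,v)(\rho_g\cdot)$ are locally bounded. A subsequence converges to a nonnegative entire solution with $H(1)=1$, $u(0)=v(0)$ and $p\Phi\ge0$. By the strong maximum principle both components are positive.
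\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Place the vertex of the cone at the origin, and let $\Phi$ be the lowest order term in the Taylor series of $p$. It is harmonic by (\ref{ps}). The sign of $p$ is constant along each ray, so $p\Phi\ge0$. After a rotation, $\Phi$ is a positive multiple of $\mathrm{Re}(x_1+ix_2)^d$ for some $d\ge1$. The solution of \cite[Thm.~1.3]{BTWW} satisfies the same sign condition, and Theorem \ref{thm2}(i) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
\begin{proof}
Let $I_g$ be the function $I$ associated with $(u_g,v_g)$, and let $r_g=g^{-1/(2d+2)}$. The potentials $k_1=f_1(u_g)/u_g$ and $k_2=f_2(v_g)/v_g$ are bounded uniformly in $g$. So there is a fixed $r_0>0$ such that Lemma \ref{apr} applies for $r_g\le r\le r_0$.

Put $M(r)=1+\max_{[r,3r_0]}I_g$. Then $M(r_0)\le C$ and
\[
M(r)\le M(r_0)+C\int_r^{r_0}\Big(t^2+(r_g/t)^{(d+1)/4}\Big)M(t)\,\frac{dt}t .
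\]
Gronwall's inequality gives $M\le C$ on $[r_g,r_0]$. Using Lemma \ref{apr} again, we obtain for $r_g\le r\le r'\le r_0$
\begin{equation}\label{fin}
\sup_{B_{2r}}(u_g+v_g)\le Cr^d,\qquad|I_g(r)-I_g(r')|\le C\Big(r'^2+(r_g/r)^{(d+1)/4}\Big).
\end{equation}

By the first bound and elliptic estimates, the pairs $r_g^{-d}(u_g,v_g)(r_g\cdot)$ are precompact in $C^2_{loc}(\R^N)$. Any limit is a nonnegative entire solution of the equations in (\ref{S}) with $p\Phi\ge0$.

In the second bound of (\ref{fin}), take $r=Rr_g$. Let $g\to+\infty$ and then $r'\to0$. Since $w=\Phi+o(|x|^d)$, the limit satisfies
\[
|I(R)-1|\le CR^{-(d+1)/4}\quad\text{for }R\ge1 .
\]
In particular it is not zero. If one component vanished identically, the sign condition would force the other to vanish on an open set, and hence everywhere. So both components are positive and $I(\infty)=1$. By Theorem \ref{thm2}(i), the limit is $(U_\Phi,V_\Phi)$. As the limit is unique, the whole family converges.
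\end{proof}

\section{Applications of the main results}\label{secapp}
The hypothesis of Theorem \ref{thm2}(iii) holds in the following cases.
\begin{itemize}
\item $\Phi=\mathrm{Re}(x_1+ix_2)^d$ in $\R^N$. By uniqueness, every solution of (\ref{S}) with this sign pattern depends on two variables only. For $d=1$, a solution whose interface is a hyperplane is one-dimensional, with no growth assumption.
\item $\Phi=|y|^2-|z|^2$ with $(y,z)\in\R^m\times\R^m$. Up to scaling and exchange of the components, exactly one solution has the Simons cone as its interface and changes phase across it. By Corollary \ref{cor1}, it depends only on $|y|$ and $|z|$.
\item $\Phi$ is the product of the linear forms defining the $d$ mirrors of a finite reflection group $W$. This polynomial is harmonic, because it divides every antisymmetric polynomial and $\Delta\Phi$ is antisymmetric of lower degree.
\end{itemize}

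The last case yields solutions of (\ref{GP}) covered by Theorem \ref{thm3}. Let $\Omega=B_1$, and let $\mathcal C$ be a chamber of $W$ on which $\Phi>0$. Take $f_1(t)=f_2(t)=t^3-\Lambda t$, where $\Lambda$ exceeds the first Dirichlet eigenvalue of $B_1\cap\mathcal C$. In that domain, the Dirichlet problem for $\Delta w=w^3-\Lambda w$ has a unique positive solution, and it is the only nonnegative minimizer of the energy \cite{BO}. Extend it to $B_1$ by odd reflection. By Lemma \ref{poly}(b), its leading Taylor term at the origin is $\gamma\Phi$ with $\gamma>0$.

Minimize the energy of (\ref{GP}) among nonnegative pairs in $H^1_0\cap L^4$ such that $u\circ T=v$ for every reflection $T\in W$. A minimizer $(u_g,v_g)$ solves (\ref{GP}) and is bounded by $\sqrt\Lambda$. Its energy is at most that of $(w^+,w^-)$, which is negative, so both components are positive. As in the proof of Theorem \ref{thm2}(iii), we may arrange that $(u_g-v_g)\Phi\ge0$.

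Any weak limit as $g\to+\infty$ is segregated and has energy at most that of $(w^+,w^-)$. It therefore equals $(w^+,w^-)$. The convergence is locally uniform by the H\"older bounds of \cite{NTTV,STTZ}. Theorem \ref{thm3} now applies with the profile $(U_{\gamma\Phi},V_{\gamma\Phi})$. In particular,
\[
u_g(0)=v_g(0)=\big(U_{\gamma\Phi}(0)+o(1)\big)\,g^{-\frac d{2d+2}} .
\]
The general lower bound of \cite{SZ} at a point of vanishing order $d$ has this exponent up to an arbitrarily small loss. For these solutions the exponent is attained exactly.

\end{document}
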